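# A short proof of the Schoen–Shkredov character sum estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoen and Shkredov bounded $\sum_{a\in A,\,b\in B}\chi(a+b)$ for sets $A,B\subseteq\mathbb F_p$ of small doubling with $|A||B|^2>p^{1+\delta}$. We give a short proof of their theorem, with a stronger conclusion. Only Weil's bound and the Plünnecke–Ruzsa inequality are quoted.

## 1. Introduction

Let $p$ be a prime and $\chi$ a nontrivial multiplicative character of $\mathbb F_p$, with $\chi(0)=0$. We write $\mathbb E$ for an average, $jA$ for the $j$-fold sumset, and $\log$ for the logarithm to base 2. All implied constants are absolute. Put
$$\eta(A,B)=\big|\mathbb E_{a\in A,\,b\in B}\,\chi(a+b)\big|.$$

### Previous results

The Paley graph conjecture predicts a power saving for $\eta(A,B)$ whenever $|A|,|B|>p^\delta$. Karatsuba [7] proved this when one set has more than $p^{1/2+\delta}$ elements. Chang [2] proved it for $|A|,|B|>p^{4/9+\delta}$ when one set has bounded doubling. Under further sumset hypotheses, the threshold for a nontrivial bound was lowered to $12/31$ by Shkredov and Volostnov [14] and to $1/3$ by Volostnov [17]. Volostnov states the saving $p^{-\delta^2(\log 2K)^{-3+o(1)}}$, where $K$ is the doubling of $A$, using a deep quantitative form of Freiman's theorem.

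Schoen and Shkredov avoided Freiman's theorem and allowed $A$ to be much smaller.

**Theorem A** ([13, Theorem 3]). *Suppose that $|A|>p^\delta$, $|B|>p^{1/3+\delta}$, $|A||B|^2>p^{1+\delta}$, $|A+A|<K|A|$ and $|B+B|<L|B|\le p^{\delta/2}|B|$. If $\log^5K\ll\delta^4\log p$, then, for an absolute $c>0$,*
$$\eta(A,B)\ll\exp\big(-c(\delta^4\log p/\log^2K)^{1/3}\big).$$

Two conventions are implicit here. The constant in the proviso is sufficiently small, as the proof in [13] requires. Also $K$ is bounded away from 1, say $K\ge2$. Otherwise the bound fails for $A=\mathbb F_p^*$, $B$ the quadratic residues and $\chi$ the Legendre symbol.

### The result

**Theorem 1.** *There is an absolute constant $0<c\le1$ with the following property. Let $K\ge2$ and $\delta>0$ satisfy $\log^5K\le c\,\delta^4\log p$. Let $A,B\subseteq\mathbb F_p$ satisfy*
$$|A|>p^\delta,\qquad |B|>p^{1/4+\delta},\qquad |A||B|^2>p^{1+\delta},$$
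$$|A+A|\le K|A|,\qquad |B+B|\le p^{\delta/2}|B|.$$
*Then*
$$\eta(A,B)\le p^{-c\delta^4/\log^4K}.$$

This implies Theorem A. Indeed, $V=\delta^4\log p/\log^5K$ is at least 1, so
$$\frac{\delta^4\log p}{\log^4K}=V\log K\ \ge\ V^{1/3}\log K=\Big(\frac{\delta^4\log p}{\log^2K}\Big)^{1/3}.$$

### What is new

The contribution is the proof; I claim no record for the exponent. The only earlier proof of Theorem A that I know is the one in [13]. Both proofs use Burgess's amplification, in the form found in [2, 13, 17], and this needs two inputs.

**Many long progressions in a sumset of $A$.** In [13] these come from three successive arguments: a proposition of Sanders [12] based on the Croot–Sisask lemma [4], Bukh's theorem on sums of dilates [1], and a pigeonhole argument of Croot, Ruzsa and Schoen [3].

Lemma 2 replaces this chain by one sampling step, as in [4, 12], and one pigeonhole step. The new point is to treat the dilates $x,2x,4x,\dots$ inside the Croot–Sisask pigeonhole and to compare each only with its predecessor. Then only $A+A$ and $A+A-A$ need to be counted, and no theorem on sums of dilates is required. Grouping binary digits into blocks gives the power saving.

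**A multiplicative energy bound.** In [13] this is quoted from [17]. It rests on a third-energy estimate [10], and through it on the incidence theorems of Stevens–de Zeeuw [15] and Rudnev [11]. We prove a stronger bound by linear algebra, using Lewko's recent polynomial method [8]. It holds for sets of every size, so large sets need no separate argument.

The stronger bound also repairs a slip. In the arXiv version of [13], the factor $L^{5/2}$ from the energy estimate becomes $L^{5/4}$ from one line to the next. With $L^{5/2}$, that computation requires $L<p^{2\delta/5}$. Our factor is $L^{4/3}$, which covers the stated range $L\le p^{\delta/2}$.

## 2. Standard tools

Call a tuple *repetitive* if none of its entries occurs exactly once. For positive integers $n,q$,
$$\text{the proportion of repetitive tuples in }\{1,\dots,n\}^{2q}\text{ is at most }(3q/n)^q. \tag{1}$$
This is trivial if $q>n$. Otherwise the entries of a repetitive tuple lie in some $q$-element set, so the proportion is at most $\binom nq(q/n)^{2q}\le(eq/n)^q$.

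**Plünnecke–Ruzsa inequality** [16, Chapter 6]. If $|A+A|\le K|A|$, then $|iA-jA|\le K^{i+j}|A|$ for all positive integers $i,j$.

**Weil's bound** [6, Theorem 11.23]. If $(t_1,\dots,t_{2r})\in\mathbb F_p^{2r}$ is not repetitive, then
$$\Big|\sum_{u\in\mathbb F_p}\prod_{i=1}^r\chi(u+t_i)\overline{\chi}(u+t_{r+i})\Big|\le2r\sqrt p. \tag{2}$$
This is the usual bound applied to $\prod_i(u+t_i)(u+t_{r+i})^{p-2}$, which has a root of multiplicity coprime to $p-1$.

## 3. Many long progressions

**Lemma 2.** *Let $q,k,m$ be positive integers, and let $A\subseteq\mathbb F_p$ be nonempty with $|A+A|\le2^q|A|$. There is $X\subseteq A$ with $|X|\ge2^{-800q^2k^3m}|A|$ such that*
$$t(x-x')\in2mA-2mA\qquad\text{for all }x,x'\in X\text{ and all integers }0\le t<2^{km}.$$

*Proof.* Put $n=200qk^2$ and $l=km$. For $\mathbf a\in\mathbb F_p^n$ and $h\in\mathbb F_p$, let $\mathbf a+h$ be the result of adding $h$ to every coordinate.

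*Sampling.* For $\mathbf a=(a_1,\dots,a_n)\in A^n$ define
$$f_{\mathbf a}(u)=\frac1n\sum_{i=1}^n1_{A+A}(u+a_i),\qquad f=\mathbb E_{\mathbf a\in A^n}f_{\mathbf a}.$$
These functions equal 1 on $A$ and vanish outside $2A-A$, a set of size at most $8^q|A|$. We use the translation-invariant norm
$$\|g\|=\Big(\frac1{|A|}\sum_{u\in\mathbb F_p}|g(u)|^{2q}\Big)^{1/(2q)}.$$

For fixed $u$ and random $\mathbf a$, the difference $f_{\mathbf a}(u)-f(u)$ is an average of $n$ independent mean-zero variables with values in $[-1,1]$. When its $2q$-th moment is expanded, only repetitive tuples of indices contribute. So (1) gives
$$\mathbb E_{\mathbf a}\|f_{\mathbf a}-f\|^{2q}\le8^q(3q/n)^q\le\tfrac12(2k)^{-2q}.$$
By Markov's inequality, the set $G=\{\mathbf a\in A^n:\|f_{\mathbf a}-f\|<1/(2k)\}$ has at least $|A|^n/2$ elements.

The function $\rho(h)=\|f(\cdot+h)-f\|$ is subadditive and has two further properties.

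* (i) If $\mathbf a\in G$ and $\mathbf a+h\in G$, then $\rho(h)<1/k$. This follows from $f_{\mathbf a+h}=f_{\mathbf a}(\cdot+h)$ and the triangle inequality.
* (ii) If $\rho(h)<1$, then $h\in2A-2A$. Otherwise $f(u+h)=0$ and $f(u)=1$ for every $u\in A$, which gives $\rho(h)\ge1$.

*Pigeonholing.* On $A\times G^l$ consider the map
$$(x,\mathbf a_0,\dots,\mathbf a_{l-1})\longmapsto(\mathbf z_0,\dots,\mathbf z_{l-1}),\qquad\mathbf z_j=\mathbf a_j+2^jx.$$
A point of the image is determined by $\mathbf z_0\in(A+A)^n$ and the vectors
$$2\mathbf z_{j-1}-\mathbf z_j=2\mathbf a_{j-1}-\mathbf a_j\in(2A-A)^n\qquad(1\le j<l).$$
The image therefore has at most $(8^q|A|)^{nl}$ points, and some fibre has size at least
$$2^{-l}8^{-qnl}|A|\ge2^{-4qnl}|A|=2^{-800q^2k^3m}|A|.$$
Let $X$ be the set of first coordinates in this fibre. Within a fibre $x$ determines every $\mathbf a_j$, so $X$ has the required size.

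For $x,x'\in X$, the corresponding samples satisfy $\mathbf a_j'=\mathbf a_j+2^j(x-x')$. By (i), $\rho(2^j(x-x'))<1/k$ for $0\le j<l$. Split the binary expansion of $t$ into $m$ blocks of $k$ digits. This writes $t(x-x')$ as a sum of $m$ elements, each with $\rho<1$. By (ii), each of them lies in $2A-2A$. ∎

## 4. Multiplicative energy

The next lemma is a case of the Szemerédi–Trotter theorem over $\mathbb F_p$, due to Lewko [8] and independently to Miao and Xie [9]. We prove it in full. The first two steps are Lewko's. In the third, one Sylvester determinant replaces his multiplicity lemma and his separate count of degenerate points.

**Lemma 3.** *Let $n,k$ be positive integers with $k^2\le n<kp/2$. Given $n$ distinct nonvertical lines in $\mathbb F_p^2$, at most $8n^2/k^3$ points lie on $2k$ or more of them.*

*Proof.* Call these points *rich*. Put $D=\lfloor2n/k\rfloor$, so that $k\le D<p$.

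*Interpolation.* The polynomials in $\mathbb F_p[x,y,z]$ of total degree at most $D$ in $x,y$ and of degree less than $k$ in $z$ form a space of dimension
$$k(D+1)(D+2)/2>n(D+1).$$
For a line $y=ax+b$, the identity $P(x,ax+b,a)=0$ in $\mathbb F_p[x]$ imposes at most $D+1$ linear conditions on $P$. So some nonzero $P$ in this space satisfies all $n$ identities. Replacing $P$ by the product of its distinct irreducible factors preserves the identities and the degree bounds. We may thus assume that $P$ is squarefree.

*Vanishing at rich points.* Let $(x_0,y_0)$ be rich. The coefficient of $t^j$ in $P(x_0+t,y_0+zt,z)$ is a polynomial in $z$ of degree less than $k+j$. It vanishes at the slopes of the given lines through $(x_0,y_0)$, and there are at least $2k$ distinct such slopes. It is therefore zero for $j\le k$.

Work over the field $\Omega=\mathbb F_p(z)$, and put
$$g(x,w)=P(x,w+zx,z)\in\Omega[x,w],\qquad w_0=y_0-zx_0\in\Omega.$$
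We have shown that $(x-x_0)^{k+1}$ divides $g(x,w_0)$. Writing $g_x=\partial g/\partial x$, we get
$$(x-x_0)^k\ \text{ divides both }\ g(x,w_0)\ \text{ and }\ g_x(x,w_0). \tag{3}$$
Distinct rich points give distinct values $w_0$, because $z$ is an indeterminate.

*Counting.* The substitution $y=w+zx$ is an invertible polynomial change of variables. So $g$ is squarefree in $\mathbb F_p[x,w,z]$, and hence in $\Omega(w)[x]$ by Gauss's lemma. Since $d=\deg_xg\le D<p$, the polynomials $g$ and $g_x$ are coprime in $\Omega(w)[x]$.

Consider the $2D$ polynomials
$$x^ig\quad(0\le i<2D-d),\qquad x^ig_x\quad(0\le i<d),$$
all of degree less than $2D$ in $x$. They are linearly independent over $\Omega(w)$: a relation $ug+vg_x=0$ with $\deg_x v<d$ forces $g\mid v$, so $v=u=0$. Let $M(w)$ be the square matrix whose rows are their coefficient vectors. Its entries have degree at most $D$ in $w$, so $\det M(w)$ is a nonzero polynomial of degree at most $2D^2$.

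By (3), $M(w_0)$ has rank at most $2D-k$. Row operations over $\Omega$ can therefore make $k$ rows of $M(w)$ divisible by $w-w_0$. Hence $(w-w_0)^k$ divides $\det M(w)$. The number of rich points is thus at most $2D^2/k\le8n^2/k^3$. ∎

For $U\subseteq\mathbb F_p$ and $\lambda\in\mathbb F_p^*$, put
$$R_U(\lambda)=\#\{u\in U\setminus\{0\}:\lambda u\in U\},\qquad\langle U\rangle=\min(|U|,p^{2/3}).$$
Note that $\sum_\lambda R_U(\lambda)\le|U|^2$. We now apply Lemma 3 to the dual of Elekes's sum-product configuration [5].

**Lemma 4.** *If $U\ne\emptyset$ and $|U+U|\le L|U|$, then*
$$\sum_\lambda R_U(\lambda)^3\ll\frac{L^2|U|^6\log p}{\langle U\rangle^3}.$$

*Proof.* Take the $n=|U||U+U|$ lines $y=s-ux$ with $u\in U$ and $s\in U+U$. For every $v\in U$, the point $(\lambda,v)$ lies on at least $R_U(\lambda)$ of them, namely those with $\lambda u\in U$ and $s=v+\lambda u$.

Let $N_\tau=\#\{\lambda:R_U(\lambda)\ge\tau\}$ and $\tau_0=1+4n/p$. For an integer $\tau$ with $\tau_0<\tau\le|U|$, Lemma 3 applies with $k=\lfloor\tau/2\rfloor$ and gives $|U|N_\tau\ll n^2/\tau^3$. For the remaining $\tau$ we use $\sum_{\tau\ge1}N_\tau\le|U|^2$. Therefore
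$$\sum_\lambda R_U(\lambda)^3\le3\sum_{\tau=1}^{|U|}\tau^2N_\tau\ll\tau_0^2|U|^2+\frac{n^2\log p}{|U|}\ll\frac{L^2|U|^6}{p^2}+L^2|U|^3\log p,$$
which implies the claim. ∎

## 5. Proof of Theorem 1

**Parameters.** Note that $\delta<1$. The hypothesis $1\le\log^5K\le c\delta^4\log p$ gives
$$K\le p^{c\delta},\qquad\delta\log p\ge1/c,\qquad\log^3p\le(\delta\log p)^4.$$
So, for any given absolute constant $C\ge2$, taking $c$ small enough ensures
$$CK\log^3p\le p^{\delta/30}. \tag{4}$$

Put
$$q=\lceil\log K\rceil,\quad k=\Big\lceil\frac{400q}{\delta}\Big\rceil,\quad m=\Big\lfloor\frac{\delta\log p}{16000\,q^2k^3}\Big\rfloor,\quad N=2^{km},\quad r=\Big\lceil\frac{2\log p}{km}\Big\rceil.$$
The fraction defining $m$ has order $\delta^4\log p/\log^5K$. For small $c$ we therefore have
$$m\ge1,\qquad qm\gg\delta^4\log p/\log^4K, \tag{5}$$
with an implied constant independent of $c$. Since $400\le km\le\log p$, we have $N\le p$, $r\le\log p$, and
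$$r\le\frac{3\log p}{km}\le\frac{96000\,q^2k^2}{\delta}\le k^4. \tag{6}$$
As $k\ge400$, this gives $3r\le2^{k/2}\le\sqrt N$. Consequently
$$(3r/N)^r\le N^{-r/2}\le1/p. \tag{7}$$

**Shifting.** Lemma 2 provides $X\subseteq A$ with $|X|\ge p^{-\delta/20}|A|\ge2$. Fix $x_0\in X$ and put
$$A_0=A-x_0,\qquad Y=(X-x_0)\setminus\{0\},\qquad I=\{0,\dots,N-1\}\subseteq\mathbb F_p.$$
Then $Y\subseteq A_0$ and $|Y|\ge\frac12p^{-\delta/20}|A|$.

For all $t\in I$ and $y\in Y$, the set $A-ty$ lies in $S=(2m+1)A-2mA$. By Cauchy–Schwarz and positivity,
$$\eta(A,B)^2\le\frac1{|A|}\sum_{a\in A}\big|\mathbb E_{b\in B}\chi(a+b)\big|^2\le\frac1{|A|}\sum_{s\in S}\big|\mathbb E_{b\in B}\chi(s+b+ty)\big|^2.$$
The Plünnecke–Ruzsa inequality gives $|S|\le2^{5qm}|A|$. Averaging over $t$ and $y$, we find a translate $B_0=B+s$ such that
$$\eta(A,B)^2\le2^{5qm}\,T,\qquad T=\mathbb E_{t\in I,\,y\in Y}\big|\mathbb E_{b\in B_0}\chi(b+ty)\big|^2. \tag{8}$$

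Let $\nu$ be the probability distribution of $(b_1/y,b_2/y)\in\mathbb F_p^2$, where $b_1,b_2\in B_0$ and $y\in Y$ are independent and uniform. Put
$$\Phi(u,v)=\mathbb E_{t\in I}\,\chi(u+t)\overline\chi(v+t).$$
Expanding the square and using multiplicativity gives $T=\sum\nu\Phi$, where the sum is over $\mathbb F_p^2$. By Jensen and Cauchy–Schwarz,
$$T^{2r}\le\Big(\sum\nu|\Phi|^r\Big)^2\le\Big(\sum\nu^2\Big)\Big(\sum|\Phi|^{2r}\Big). \tag{9}$$

**The moment of $\Phi$.** Use (2) for nonrepetitive tuples, and the trivial bound with (1) and (7) for the others. This gives
$$\begin{aligned}\sum|\Phi|^{2r}&=\mathbb E_{\mathbf t\in I^{2r}}\Big|\sum_{u\in\mathbb F_p}\prod_{i=1}^r\chi(u+t_i)\overline\chi(u+t_{r+i})\Big|^2\\&\le4r^2p+(3r/N)^rp^2\le5p\log^2p.\end{aligned} \tag{10}$$

**The collision probability of $\nu$.** Two triples $(b_1,b_2,y)$ and $(b_1',b_2',y')$ give the same point exactly when the second is $\lambda$ times the first for some $\lambda\in\mathbb F_p^*$. Allowing for $0\in B_0$, and using $R_Y\le R_{A_0}$, we obtain
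$$\sum\nu^2\le\frac{\sum_\lambda R_Y(\lambda)(1+R_{B_0}(\lambda))^2}{|Y|^2|B|^4}\le\frac2{|B|^4}+\frac{2\sum_\lambda R_{A_0}(\lambda)R_{B_0}(\lambda)^2}{|Y|^2|B|^4}.$$
Translation preserves doubling. So Hölder's inequality and Lemma 4 give, with $L=p^{\delta/2}$,
$$\sum_\lambda R_{A_0}R_{B_0}^2\le\Big(\sum_\lambda R_{A_0}^3\Big)^{1/3}\Big(\sum_\lambda R_{B_0}^3\Big)^{2/3}\ll\frac{K^{2/3}L^{4/3}|A|^2|B|^4\log p}{\langle A\rangle\langle B\rangle^2}.$$
The denominator is one of $|A||B|^2$, $p^{2/3}|B|^2$, $|A|p^{4/3}$ and $p^2$. Each of these exceeds $p^{1+\delta}$. Also $|A|^2/|Y|^2\le4p^{\delta/10}$ and $|B|^4>p^{1+4\delta}$. Hence
$$\sum\nu^2\ll p^{-1-4\delta}+Kp^{\delta/10+2\delta/3-1-\delta}\log p\ll Kp^{-1-7\delta/30}\log p. \tag{11}$$

**Conclusion.** Insert (10) and (11) into (9) and apply (4). We get $T^{2r}\le p^{-\delta/5}$. The first inequality in (6) and $\delta k\ge400q$ now give
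$$T\le p^{-\delta/(10r)}\le2^{-\delta km/30}\le2^{-13qm}.$$
By (8) and (5), for a sufficiently small absolute $c>0$,
$$\eta(A,B)\le2^{-4qm}\le p^{-c\delta^4/\log^4K}.\qquad∎$$
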